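\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\uk}{\underline{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rs}{\mathrm{rs}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The Schur algebra from the nilpotent cone}
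\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mautner proved that for any field $k$ and any $n\geq d$, polynomial
representations of $GL_n$ of degree $d$ are equivalent to equivariant
perverse sheaves on the nilpotent cone of $\mathfrak{gl}_d$. We give a
short proof that uses neither the geometric Satake equivalence nor the
affine Grassmannian. One formula, which expresses the dimension of a
space of morphisms as the Euler characteristic of a stalk, provides a
projective generator and the dimension of its endomorphism algebra.
Equivariant cohomology then identifies this algebra with the Schur
algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Partitions of $d$ label the nilpotent conjugacy classes in
$\mathfrak{gl}_d(\C)$. When $n\geq d$, they also label the simple
objects of the category $C_k(n,d)$ of finite-dimensional polynomial
representations of $GL_n$ of degree $d$ over a field $k$. Mautner
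showed that this bijection comes from an equivalence of categories,
even in small characteristic, where $C_k(n,d)$ is not semisimple.

Let $E=k^n$ be the standard representation. Write $P_{GL_d}(\cN;k)$ for
the category of equivariant perverse sheaves with coefficients in $k$
on the nilpotent cone $\cN\subset\mathfrak{gl}_d(\C)$, and $\cS$ for
the Springer sheaf.

\begin{thm}[{\cite[Thm.~1.1]{Ma}}]\label{thm-main}
For every field $k$ and every $n\geq d$, there is an equivalence
\[ C_k(n,d)\xrightarrow{\ \sim\ }P_{GL_d}(\cN;k) \]
sending $E^{\otimes d}$ to $\cS$.
\end{thm}

The purpose of this paper is to prove Theorem~\ref{thm-main} directly.
The proof also yields the two consequences drawn in \cite{Ma}: the
Carter--Lusztig form of Schur--Weyl duality, and the geometric
description of the Schur functor.

\begin{cor}\label{cor-SW}
For $n\geq d$, the permutations of the tensor factors form a basis of
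$\End_{GL_n}(E^{\otimes d})$. The equivalence identifies the Schur
functor $\Hom(E^{\otimes d},-)$ with $\Hom(\cS,-)$, where $\fS_d$ acts
on $\cS$ by restriction from the Grothendieck sheaf.
\end{cor}

\subsection{}
Let $\cG=\bigoplus_\lambda\cG_\lambda$ be the analogue of the
Grothendieck sheaf in which complete flags are replaced by $n$-step
flags of all types $\lambda$. It is the intermediate extension of a
local system with fiber $(E^{\otimes d})^*$, so $\End(\cG)^\op$ is the
Schur algebra, whose module category is $C_k(n,d)$. Let
$\cP=\bigoplus_\lambda\cP_\lambda$ be the restriction of $\cG$ to
$\cN$, shifted to be perverse. We prove two statements.

The first is that for every $F\in P_{GL_d}(\cN;k)$,
\begin{equation}\label{eq-formula}
\dim\Hom(\cP_\lambda,F)=\chi(F_{e_\lambda}),
\end{equation}
where $e_\lambda$ is a nilpotent matrix of Jordan type $\lambda$ and
$\chi$ is the Euler characteristic. The right side is additive in $F$,
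so $\cP$ is projective. It is nonzero for some $\lambda$ when $F$ is
simple, so $\cP$ generates. For $F=\cP$ it counts torus-fixed flags,
and the count gives $\dim\End(\cP)=\dim\End(\cG)$.

The second is that restriction $\End(\cG)\to\End(\cP)$ is injective. It
is therefore bijective, and $\Hom(\cP,-)$ is an equivalence with
$C_k(n,d)$.

\subsection{Related work}
The proof in \cite{Ma} starts from the geometric Satake equivalence
with arbitrary coefficients \cite{MV}. It then passes from the affine
Grassmannian to $\cN$ by means of Lusztig's embedding \cite{Lu1} and a
retraction of quotient stacks. We do not know of an earlier proof that
avoids geometric Satake.

Beyond the standard formalism of equivariant perverse sheaves, our
proof uses the classical bounds on the fibers of the Springer and
Grothendieck resolutions, and Braden's theorem \cite{Br} for a linear
action of $\C^\times$. The latter is already one of the ingredients of
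\cite{MV}. We need no convolution or fusion product, no Tannakian
reconstruction, no identification of a dual group, and no Fourier
transform. From representation theory we need only the definition of
the Schur algebra. We do not compare our functor with the one
constructed in \cite{Ma}.

Several ideas are borrowed. The $\cP_\lambda$ are parabolically induced
constant sheaves, and Achar and Mautner \cite[\S5]{AM} proved that they
are projective. They used the exactness of parabolic restriction, due in
this setting to Achar, Henderson and Riche \cite[Prop.~4.7]{AHR}. For
the link with the Schur algebra they rely on \cite{Ma}. Our
Lemma~\ref{lem-represent} adapts these arguments to the one case we
need. Its method goes back to the weight functors of \cite{MV}, and
Lemma~\ref{lem-dim}(2) is a special case of an estimate of Lusztig
\cite{Lu2}. That hyperbolic localization preserves Euler
characteristics of stalks is observed in \cite[Prop.~3]{Br}.

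Borho and MacPherson \cite{BoM} computed $\End(\cS)$ in characteristic
zero, using the faithfulness of the Weyl group action on the cohomology
of the flag variety. That argument is not available in small
characteristic (see \cite[\S1.3]{AHJR}). We replace ordinary cohomology
by equivariant cohomology, a familiar device for convolution algebras
(cf.~\cite{Lu3}). Finally, Braden and Mautner \cite{BrM} describe
perverse sheaves on symmetric products of the plane by the same general
plan of computing the endomorphisms of a projective generator, in their
case through generators and relations. What we add is that
\eqref{eq-formula} and injectivity determine $\End(\cP)$ with no
relations to check.

\subsection{}
Section~\ref{sec-cast} introduces the objects and states the results we
quote. Formula \eqref{eq-formula} is proved in
Section~\ref{sec-formula}, and injectivity in Section~\ref{sec-res}.
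Section~\ref{sec-equiv} deduces Theorem~\ref{thm-main} and
Corollary~\ref{cor-SW}. Section~\ref{sec-rings} is a supplement on
coefficient rings other than fields.

\section{The cast}\label{sec-cast}

\subsection{Notation}
Fix $n\geq d$ and a field $k$. Let $G=GL_d(\C)$, with Lie algebra $\fg$
and diagonal torus $T$. Let $i:\cN\to\fg$ be the inclusion of the
nilpotent cone, and put $N=\dim\cN=d^2-d$. We work in equivariant
derived categories \cite{BL,Ach} with coefficients in $k$, and all
sheaf functors are derived. Complexes on $\cN$ are also regarded as
complexes on $\fg$, by extension by zero.

The centralizer of a matrix is the unit group of an algebra, and so is
connected. Hence equivariant local systems on a nilpotent orbit are
constant, both for $G$ and for products of general linear groups. The
category $P_G(\cN;k)$ has finite-dimensional morphism spaces, its
objects have finite length, and it has one simple object $\IC(O)$ for
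each orbit $O$.

We write $\chi$ for the Euler characteristic of a complex of vector
spaces, and $\chi_c(Z)=\chi(R\Gamma_c(Z,\uk))$ for a variety $Z$. Recall
that if an algebraic torus $A$ acts on $Z$, then
\begin{equation}\label{eq-fixed}
\chi_c(Z)=\chi_c(Z^A).
\end{equation}

Let $\Lambda$ be the set of $\lambda\in\Z_{\geq0}^n$ with
$\sum_r\lambda_r=d$. As $n\geq d$, it contains every partition of $d$,
padded with zeros. In particular it contains
$\omega=(1,\dots,1,0,\dots,0)$.

\subsection{The Schur algebra}
Let $I$ be the set of maps $\{1,\dots,d\}\to\{1,\dots,n\}$, on which
$\fS_d$ acts on the right by composition. Then $E^{\otimes d}$ is the
permutation module $kI$. The orbits are the sets $I_\lambda$,
$\lambda\in\Lambda$, of maps taking each value $r$ exactly $\lambda_r$
times. Note that $I_\omega=\fS_d$. The Schur algebra is
\[ S(n,d)=\End_{\fS_d}(E^{\otimes d})=\big(\End(E)^{\otimes d}\big)^{\fS_d}. \]
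Let $\xi_\lambda\in S(n,d)$ be the projector onto $kI_\lambda$.

The algebra $S(n,d)$ is dual to the coalgebra of homogeneous
polynomials of degree $d$ on $\End(E)$, whose finite-dimensional
comodules are by definition the objects of $C_k(n,d)$. Thus $C_k(n,d)$
is the category of finite-dimensional left $S(n,d)$-modules
\cite[Ch.~2]{Gr}. Counting monomials gives
\begin{equation}\label{eq-dimS}
\dim S(n,d)=\#\Big\{(a_{rs})\in\Z_{\geq0}^{n\times n}\ :\ \sum_{r,s}a_{rs}=d\Big\}.
\end{equation}

\subsection{Partial Grothendieck resolutions}
Let $\Fl$ be the variety of flags
$0=V_0\subseteq V_1\subseteq\dots\subseteq V_n=\C^d$, and set
\[ X=\{(x,V)\in\fg\times\Fl\ :\ xV_r\subseteq V_r\text{ for all }r\}. \]
This is a vector bundle over $\Fl$, and the projection $\pi:X\to\fg$ is
proper. For $\lambda\in\Lambda$, let $X_\lambda$ be the component where
$\dim V_r/V_{r-1}=\lambda_r$, and let $\pi_\lambda=\pi|_{X_\lambda}$.
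Each $X_\lambda$ is smooth of dimension $d^2$. Put
\[ \cG_\lambda=\pi_{\lambda*}\uk[d^2],\qquad
\cP_\lambda=i^*\cG_\lambda[-d],\qquad
\cG=\bigoplus_{\lambda\in\Lambda}\cG_\lambda,\qquad
\cP=\bigoplus_{\lambda\in\Lambda}\cP_\lambda. \]
The map $\pi_\omega$ is the Grothendieck resolution, and
$\cP_\omega=\cS$.

The Grothendieck resolution is small and the Springer resolution is
semismall \cite{Lu1,BoM} (see also \cite[Ch.~8]{Ach}). That is, for
$\lambda=\omega$ we have
\begin{align}
\operatorname{codim}\{x\in\fg:\dim\pi_\lambda^{-1}(x)\geq r\}&>2r
&&\text{for } r\geq1,\label{eq-small}\\
\dim\pi_\lambda^{-1}(x)&\leq\tfrac12(N-\dim G\cdot x)
&&\text{for } x\in\cN.\label{eq-semismall}
\end{align}
Any $x$-stable flag can be refined to an $x$-stable complete flag. So
the forgetful map $X_\omega\to X_\lambda$ is surjective, and both
inequalities hold for every $\lambda$.

Fix a diagonal matrix $h$ with distinct eigenvalues.

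\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item The complex $\cP$ is perverse.
\item We have $\pi^{-1}(h)=\Fl^T\cong I$. Sending $f$ to the transpose
of its stalk $f_h$ is an algebra isomorphism
$\End(\cG)^\op\cong S(n,d)$, under which the projector onto
$\cG_\lambda$ corresponds to $\xi_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ lie in the regular semisimple locus $\fg_\rs$. An $x$-stable
flag amounts to a map from the set of eigenlines of $x$ to
$\{1,\dots,n\}$, which records the step at which each line enters.
Monodromy in $\fg_\rs$ realizes every permutation of the eigenlines.
Hence $\cG[-d^2]|_{\fg_\rs}$ is the local system given by the
$\fS_d$-module $k^I=(E^{\otimes d})^*$. By \eqref{eq-small}, $\cG$ is
perverse and is the intermediate extension of $\cG|_{\fg_\rs}$.
Intermediate extension is fully faithful, and (2) follows.

By \eqref{eq-semismall}, the stalk $\cP_x=R\Gamma(\pi^{-1}(x),\uk)[N]$
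lies in degrees $\leq-\dim G\cdot x$, so $\cP\in{}^pD^{\leq0}$.
Restriction to the zero set of one function has perverse amplitude
$[-1,0]$ \cite[4.1.10]{BBD}. Since $\cN$ is the zero set of the $d$
non-leading coefficients of the characteristic polynomial,
$\cP=i^*\cG[-d]\in{}^pD^{\geq0}$.
\end{proof}

\subsection{Hyperbolic localization}\label{sec-hyp}
Given $\lambda\in\Lambda$, write $\C^d=B_1\oplus\dots\oplus B_n$ with
$\dim B_r=\lambda_r$. Let $L=\prod_rGL(B_r)$, with Lie algebra $\fl$ and
nilpotent cone $\cN_L$. Let $Q\subset G$ be the block upper triangular
subgroup. Let $\fu^+$ and $\fu^-$ be the spaces of strictly block upper
and lower triangular matrices, and put $\fq^\pm=\fl\oplus\fu^\pm$. Denote
the inclusions and projections by
\[ \fg\xleftarrow{\ m_\pm\ }\fq^\pm\xrightarrow{\ p_\pm\ }\fl. \]

Let $t\in\C^\times$ act on $B_r$ by $t^{-r}$. The resulting action on
$\fg$ fixes $\fl$, and has positive weights on $\fu^+$ and negative
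weights on $\fu^-$. For such an action, Braden's theorem
\cite[Thm.~1 and (1)]{Br} gives a natural isomorphism
\begin{equation}\label{eq-braden}
(p_+)_*\,m_+^!F\ \cong\ (p_-)_!\,m_-^*F
\end{equation}
for every $\C^\times$-equivariant constructible complex $F$ on $\fg$.

Finally, let $e_\lambda\in\cN_L$ act on each nonzero $B_r$ as a single
Jordan block. Its $L$-orbit $O_L$ is open in $\cN_L$, of even dimension
$c=\sum_r(\lambda_r^2-\lambda_r)$. Setting $u=\dim\fu^\pm=\dim G/Q$, we
have $N=c+2u$.

\section{Morphisms and stalks}\label{sec-formula}

In this section we prove \eqref{eq-formula}. Fix $\lambda$, keep the
notation of Section~\ref{sec-hyp}, and write $e=e_\lambda$. Consider
\[ Y=\pi_\lambda^{-1}(\cN)=G\times^Q(\cN_L+\fu^+)
\quad\text{and its open subset}\quad
Y^\circ=G\times^Q(O_L+\fu^+). \]
A point $(x,V)$ of $Y$ lies in $Y^\circ$ exactly when $x$ has a single
Jordan block on each nonzero $V_r/V_{r-1}$. For a $G$-orbit
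$O\subset\cN$, put $Z_O^\pm=O\cap(e+\fu^\pm)$. By convention, the empty
set has dimension $-\infty$.

\begin{lemma}\label{lem-dim}
Let $O\subset\cN$ be an orbit and let $x\in O$. Then
\begin{enumerate}
\item $\dim\big(\pi_\lambda^{-1}(x)\smallsetminus Y^\circ\big)\leq\frac12(N-\dim O)-1$;
\item $\dim Z_O^\pm\leq\frac12(\dim O-c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(x,V)\in Y\smallsetminus Y^\circ$, then the kernel of $x$ on some
$V_r/V_{r-1}$ has dimension at least two. Every line in this kernel
occurs in an $x$-stable complete flag refining $V$. So the fiber of
$X_\omega\to X_\lambda$ over $(x,V)$ has positive dimension, and (1)
follows from \eqref{eq-semismall} for $\omega$.

Since $L$ is transitive on $O_L$, the variety
$Y^\circ\cap\pi_\lambda^{-1}(O)=G\times^Q\big(O\cap(O_L+\fu^+)\big)$ has
dimension $u+c+\dim Z_O^+$. By \eqref{eq-semismall} this is at most
\[ \dim O+\tfrac12(N-\dim O)=u+\tfrac12(\dim O+c). \]
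This proves (2) for $Z_O^+$. Reversing the order of the blocks proves it
for $Z_O^-$.
\end{proof}

\begin{lemma}\label{lem-represent}
For $F\in P_G(\cN;k)$, we have $H^j_c(e+\fu^-,F)=0$ for $j\neq-c$, and
there is a natural isomorphism
$\Hom(\cP_\lambda,F)\cong H_c^{-c}(e+\fu^-,F)$.
\end{lemma}

\begin{proof}
Let $R=(p_+)_*m_+^!F$. It is an $L$-equivariant complex supported on
$\cN_L$. As $O_L$ is an open orbit of dimension $c$, the costalk of $R$
at $e$ is $R_e[-2c]$. We compute the stalk by \eqref{eq-braden} and base
change, and the costalk by base change alone:
\[ R_e\cong R\Gamma_c(e+\fu^-,F),\qquad
R_e[-2c]\cong R\Gamma_{e+\fu^+}(\cN,F). \]
The last term is cohomology with supports in $e+\fu^+$.

Filter both right-hand sides by the orbits $j_O:O\to\cN$. The complexes
$j_O^*F$ and $j_O^!F$ have constant cohomology sheaves, in degrees
$\leq-\dim O$ and $\geq-\dim O$ respectively. By
Lemma~\ref{lem-dim}(2),
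\begin{align*}
R\Gamma_c(Z_O^-,j_O^*F)&\ \text{ lies in degrees }\leq-\dim O+2\dim Z_O^-\leq-c,\\
R\Gamma_{Z_O^+}(O,j_O^!F)&\ \text{ lies in degrees }\geq-\dim O+2(\dim O-\dim Z_O^+)\geq c.
\end{align*}
Hence $R_e$ is concentrated in degree $-c$. This proves the vanishing,
and shows that $R|_{O_L}$ is a constant sheaf placed in degree $-c$.

Now let $a:Y^\circ\to\cN$ and $b:Y\smallsetminus Y^\circ\to\cN$ be the
restrictions of $\pi_\lambda$. There is a distinguished triangle
\[ a_!\uk[N]\to\cP_\lambda\to b_!\uk[N]\to. \]
By Lemma~\ref{lem-dim}(1), its third term lies in ${}^pD^{\leq-2}$, and
so has no nonzero maps to $F$ or to $F[1]$. Therefore
\begin{align*}
\Hom(\cP_\lambda,F)&\cong H_G^{-N}(Y^\circ,a^!F)
\cong H_Q^{2u-N}(O_L+\fu^+,m_+^!F)\\
&\cong H_L^{-c}(O_L,R)\cong H^{-c}(R_e).
\end{align*}
The second isomorphism is the induction equivalence
\cite[2.6.3]{BL}, together with the identity $\iota^*=\iota^![2u]$ on
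$G$-equivariant complexes, where $\iota$ is the inclusion of the fiber
$O_L+\fu^+$ of $Y^\circ\to G/Q$. The third holds because $Q/L$ is
contractible and $2u-N=-c$.
\end{proof}

\begin{prop}\label{prop-formula}
For $F\in P_G(\cN;k)$, we have
$\dim\Hom(\cP_\lambda,F)=\chi(F_{e_\lambda})$.
\end{prop}

\begin{proof}
Choose a point $x_O$ in each orbit $O$. Since $c$ is even,
Lemma~\ref{lem-represent} gives
\[ \dim\Hom(\cP_\lambda,F)=\chi\big(R\Gamma_c(e+\fu^-,F)\big)
=\sum_O\chi_c(Z_O^-)\,\chi(F_{x_O}). \]
The action of $\C^\times$ preserves each $Z_O^-$, and its only fixed
point in $e+\fu^-$ is $e$. By \eqref{eq-fixed}, $\chi_c(Z_O^-)$ is $1$
if $e\in O$ and is $0$ otherwise.
\end{proof}

\begin{cor}\label{cor-gen}
The object $\cP$ is a projective generator of $P_G(\cN;k)$, and
$\dim\End(\cP)=\dim S(n,d)$.
\end{cor}

\begin{proof}
The functor $\Hom(\cP,-)$ is left exact. By
Proposition~\ref{prop-formula}, its dimension is additive on short exact
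sequences, so it is exact. Since $n\geq d$, each orbit $O$ contains some
$e_\lambda$. The stalk of $\IC(O)$ there is one-dimensional, so
$\Hom(\cP_\lambda,\IC(O))\neq0$. Thus $\cP$ is a projective generator.

As $N$ is even, the proposition also gives
$\dim\Hom(\cP_\lambda,\cP)=\chi_c(\pi^{-1}(e_\lambda))$. Apply
\eqref{eq-fixed} to the center of $L$. A flag $V$ is fixed by this torus
exactly when $V_s=\bigoplus_r(V_s\cap B_r)$ for all $s$. Each $B_r$ has
exactly one $e_\lambda$-stable subspace of each dimension
$0,\dots,\lambda_r$. Hence the numbers
\[ a_{rs}=\dim(V_s\cap B_r)-\dim(V_{s-1}\cap B_r) \]
define a bijection from the fixed points in $\pi^{-1}(e_\lambda)$ to the
matrices in $\Z_{\geq0}^{n\times n}$ with row sums
$\lambda_1,\dots,\lambda_n$. Now sum over $\lambda$ and compare with
\eqref{eq-dimS}.
\end{proof}

\section{Restriction to the nilpotent cone}\label{sec-res}

\begin{prop}\label{prop-res}
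The algebra homomorphism $\End(\cG)\to\End(\cP)$ induced by $i^*[-d]$ is
an isomorphism.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-basic}(2) and Corollary~\ref{cor-gen}, the two algebras
have the same finite dimension. So it suffices to prove injectivity.

The points $0,h\in\fg$ are fixed by $T$. Restricting the $T$-equivariant
cohomology of $\cG[-d^2]$ to these points gives maps
\[ H_T^*(\Fl)\xleftarrow{\ \alpha\ }H_T^*(X)\xrightarrow{\ \beta\ }
H_T^*(\Fl^T)=k^I\otimes k[t_1,\dots,t_d]. \]
An endomorphism $f$ of $\cG$ acts compatibly on all three spaces, and on
the last one it acts as $f_h\otimes1$. The map $\alpha$ is restriction to
the zero section of a vector bundle, so it is an isomorphism.

Suppose that $i^*f=0$. Since $0\in\cN$, the action of $f$ on $H_T^*(\Fl)$
is zero. Hence so is its action on $H_T^*(X)$, and $f_h\otimes1$ kills
the image of $\beta$.

For $v\in\Fl^T=I$, pull back to $X$ the equivariant class of the point
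$v$ in the smooth variety $\Fl$. The image of this class under $\beta$ is
$\delta_v\otimes\varepsilon_v$, where $\delta_v$ is the indicator
function of $v$ and $\varepsilon_v$ is the product of the weights of the
tangent space to $\Fl$ at $v$. Each weight has the form $t_r-t_s$ with
$r\neq s$, so $\varepsilon_v\neq0$ in every characteristic. It follows
that $f_h(\delta_v)=0$ for all $v$. Thus $f_h=0$, and $f=0$ by
Lemma~\ref{lem-basic}(2).
\end{proof}

\section{The equivalence and Schur--Weyl duality}\label{sec-equiv}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $\cP$ is a projective generator, $\Hom(\cP,-)$ is an equivalence
from $P_G(\cN;k)$ to the category of finite-dimensional left
$\End(\cP)^\op$-modules. By Proposition~\ref{prop-res} and
Lemma~\ref{lem-basic}(2), this algebra is $S(n,d)$, so the target is
$C_k(n,d)$. The summand $\cS=\cP_\omega$ is sent to
\[ S(n,d)\,\xi_\omega=\Hom_{\fS_d}(k\fS_d,E^{\otimes d})\cong E^{\otimes d}, \]
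where the last map is $\varphi\mapsto\varphi(1)$. A quasi-inverse of
$\Hom(\cP,-)$ is the required equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-SW}]
We have $\End(\cS)^\op=\End(\cG_\omega)^\op=\End_{\fS_d}(k\fS_d)$. This
algebra has a basis consisting of the left multiplications $\ell_\sigma$,
$\sigma\in\fS_d$, which come from the deck transformations of
$\pi_\omega$ over $\fg_\rs$. Under the equivalence, $\ell_\sigma$ acts on
$S(n,d)\xi_\omega$ by $\varphi\mapsto\varphi\circ\ell_\sigma$. Since
$\varphi(\sigma)=\varphi(1)\sigma$, this is the permutation $\sigma$ of
the factors of $E^{\otimes d}$. Both assertions now follow because an
equivalence is fully faithful.
\end{proof}

\begin{remark}
The idempotent $\xi_\lambda$ projects a polynomial representation onto
its $\lambda$-weight space. So \eqref{eq-formula} says that weight
multiplicities are Euler characteristics of stalks. In particular, for a
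partition $\lambda$, the sheaf $\IC(G\cdot e_\lambda)$ corresponds to the
simple module of highest weight $\lambda$. In characteristic zero, this
description of weight multiplicities follows from \cite{Lu1}.
\end{remark}

\section{Other coefficients}\label{sec-rings}

A remark in \cite{Ma} extends the theorem to a Noetherian commutative
ring $\kb$ of finite global dimension, with polynomial representations
defined by a condition on weights. Our argument gives such an extension
in terms of the Schur algebra.

\begin{prop}
For such a ring $\kb$ and $n\geq d$, the functor $\Hom(\cP,-)$ is an
equivalence from $P_G(\cN;\kb)$ to the category of finitely generated
modules over the Schur algebra $S_\kb(n,d)$. It sends $\cS$ to
$(\kb^n)^{\otimes d}$.
\end{prop}

\begin{proof}
The general facts about sheaves used in Lemmas~\ref{lem-basic}
and~\ref{lem-represent} hold over $\kb$ \cite{Ach,Br}, so those lemmas
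hold with the same proofs. By Lemma~\ref{lem-represent}, $\cP$ is
projective.

Let $F\neq0$. Choose an orbit $O=G\cdot e_\lambda$ that is open in the
support of $F$, so that $F|_O$ is a shifted nonzero constant sheaf. Every
point of $e_\lambda+\fu^-$ has $e_\lambda$ in the closure of its
$\C^\times$-orbit. Hence $e_\lambda+\fu^-$ meets the support of $F$
exactly in the nonempty variety $Z_O^-$. The top compactly supported
cohomology of $F$ on $Z_O^-$ is nonzero, so $\Hom(\cP_\lambda,F)\neq0$ by
Lemma~\ref{lem-represent}. As $P_G(\cN;\kb)$ is Noetherian, every object
is therefore a quotient of a finite sum of copies of $\cP$.

It remains to prove Proposition~\ref{prop-res} over $\kb$. We indicate
coefficients by subscripts. Projectivity gives
$\Hom(\cP_\Z,\cP_\Z[1])=0$, so
$\End(\cP_\kb)=\End(\cP_\Z)\otimes\kb$ by the universal coefficient
theorem. Also $\End(\cG_\kb)=\End(\cG_\Z)\otimes\kb$, since the Schur
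algebra has a basis indexed by the $\fS_d$-orbits on $I\times I$. Thus
$\End(\cG_\Z)\to\End(\cP_\Z)$ is a map of finitely generated abelian
groups, with free source, which is bijective modulo every prime by
Proposition~\ref{prop-res}. It is therefore bijective, and remains so
after tensoring with $\kb$. We conclude as in Section~\ref{sec-equiv}.
\end{proof}

\end{document}
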